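# Subgraphs of any size in random graphs with specified degrees and forbidden edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larkin, McKay and Tian estimated the probability that a random graph with given degrees, avoiding a graph $L$, contains a graph $X$. Their error has one term for each edge of $X$. We give an asymptotic formula whose error does not accumulate over the edges, so that $X$ may contain most of the edges of the random graph and may meet vertices of linear degree. For bounded $X$ we obtain relative error $O(1/m)$, where $m$ is the number of edges of the random graph.

The main step is an enumeration theorem: the number of such graphs is asymptotic to $\sqrt2\,e^{1/4}$ times its Bethe approximation. This covers every degree sequence with maximum degree $o(\sqrt m)$, and power laws of every exponent greater than $2$. The bipartite case is included.

## 1. Introduction

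Let $d=(d_v)_{v\in V}$ be positive integers with even sum $2m$. We treat two cases together.

* In the *generic case*, put $U_v=V$ for all $v$, and $\mu=2m$.
* In the *bipartite case*, $V$ has two sides, each with degree sum $m$. Let $U_v$ be the side not containing $v$, and put $\mu=m$.

Let $L$ be a subgraph of the complete (bipartite) graph on $V$, and let $H$ be its complement in that graph. Write $H_v$ for the neighbourhood of $v$ in $H$. Let $\mathcal N(d,L)$ be the number of subgraphs of $H$ with degree sequence $d$, and let $G$ be a uniformly random such subgraph. The degree sequences of $L$ and $X$ are denoted by $l$ and $x$. Put $\Delta=\max d_v$ and $\Delta_L=\max l_v$.

### 1.1 Previous results

**Subgraph probabilities.** The best general estimates are those of Larkin, McKay and Tian [11], which improve McKay [14] and Gao and Ohapkin [3]. We describe the generic case.

Let $X\subseteq H$ have $k$ edges. Let $D(j)$ be the sum of the $j$ largest degrees, interpolated linearly. Let $\gamma$ be the mean of the $\max\{1,\min_v(d_v-x_v)\}$ largest entries of $d+l$, and put
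$$\eta=\frac{\max\{D(\gamma+2),\ \max_{v:\,x_v>0}D(d_v+l_v)\}}{m-k}.$$
For $\eta\le\frac12$, Theorem 4.3 and Corollary 4.4 of [11] give
$$\mathbb P(X\subseteq G)=\frac{\prod_v[d_v]_{x_v}}{2^k[m]_k}\exp\Big(O\Big(k\eta+\sum_{uv\in X}\frac{d_ud_v}{m-k}\Big)\Big),\tag{1.1}$$
where $[\,\cdot\,]_j$ is the falling factorial. They also prove bipartite analogues, and analogues for avoiding a graph $Y$.

**Enumeration.** Asymptotic formulas for $\mathcal N(d,L)$ are known in the following ranges.

* McKay [15] treats $\Delta(\Delta+\Delta_L)=o(m^{1/2})$. For $L=\emptyset$, McKay and Wormald [16] treat $\Delta=o(m^{1/3})$.
* Gao and Wormald [4] treat some heavy-tailed sequences. These include power laws of exponent above $1+\sqrt3$, or above $5/2$ for a more restricted class.
* For bipartite graphs with $L=\emptyset$, Greenhill, McKay and Wang [8] require the product of the two maximum degrees to be $o(m^{2/3})$. Greenhill, Hasheminezhad, Iliffe and McKay [7] add forbidden edges. For regular $d$ and $l$ on $n+n$ vertices their conditions require $dl(d+l)=o(n)$.
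* Liebenau and Wormald [13] treat near-regular sequences, and Barvinok and Hartigan [1] treat a wide class of dense sequences.
* Isaev and McKay [10] give expansions of arbitrary precision for dense hosts that are far from bipartite. The average degree must be at least a power of $|V|$, and the maximum-entropy vertex weights must be within a constant factor of each other.

Exact asymptotics for general irregular sequences in the intermediate range are described as open in [17].

### 1.2 New results

Let $D_v$ be the sum of the $d_v$ largest degrees in $U_v$, or of all of them if $|U_v|<d_v$. Define
$$\varepsilon_v=\frac1\mu\Big(D_v+\sum_{u:\,uv\in L}d_u\Big),\qquad \varepsilon=\max_v\varepsilon_v,\qquad \bar\varepsilon=\frac1{2m}\sum_vd_v\varepsilon_v .$$
Our hypothesis is
$$\varepsilon\le1-\delta\quad\text{and}\quad\bar\varepsilon\le c.\tag{H}$$
Here $\delta\in(0,1)$ is arbitrary, and $c=c(\delta)>0$ is a sufficiently small constant. Implied constants in the theorems and their proofs depend only on $\delta$.

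Let $a=(a_{uv})$ be positive numbers indexed by the ordered pairs with $uv\in H$. For $E\subseteq H_v$, let $e_j(v,E)$ be the $j$th elementary symmetric polynomial in $(a_{uv})_{u\in H_v\setminus E}$, with $e_j=0$ for $j<0$. Put
$$R_v(j,E)=\frac{e_{j-1}(v,E)}{e_j(v,E)},\qquad \Phi(a)=\frac{\prod_{v}e_{d_v}(v,\emptyset)}{\prod_{uv\in H}(1+a_{uv}a_{vu})}.$$
The *Bethe equations*, or belief propagation equations [19], are
$$a_{vu}=R_v(d_v,\{u\})\qquad(v\in V,\ u\in H_v).\tag{1.2}$$
In the bipartite case, one may multiply $a_{uv}$ by $t$ for $u$ on one side and by $1/t$ for $u$ on the other. This *rescaling* preserves (1.2) and $\Phi$.

**Theorem 1 (enumeration).** *Assume* (H). *Then (1.2) has a positive solution $a$, which is unique apart from rescaling in the bipartite case. With $\mathcal B(d,L)=\Phi(a)$,*
$$\mathcal N(d,L)=(1+O(\bar\varepsilon))\,\mathcal B(d,L)\times\begin{cases}\sqrt2\,e^{1/4}&\text{(generic)},\\ \sqrt{2\pi m/e}&\text{(bipartite)}.\end{cases}$$

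**Theorem 2 (subgraph probabilities).** *Assume* (H). *Let $X\subseteq H$ have $k$ edges, with $x\le d$.*

(a) *Let $Y\subseteq H\setminus X$. Suppose that $(d-x,\,L\cup X\cup Y)$, with vertices of degree zero deleted, also satisfies* (H), *with average parameter $\bar\varepsilon'$. Then*
$$\mathbb P(X\subseteq G,\ Y\cap G=\emptyset)=(1+O(\bar\varepsilon+\bar\varepsilon'))\,\frac{\mathcal B(d-x,\,L\cup X\cup Y)}{\mathcal B(d,L)}.$$

(b) *Suppose $k\le c\sqrt m$. Let $X_v$ be the neighbourhood of $v$ in $X$, and let $a$ solve (1.2) for $(d,L)$. Then*
$$\mathbb P(X\subseteq G)=\Big(1+O\Big(\frac{k^2}m\Big)\Big)\prod_{uv\in X}(1+a_{uv}a_{vu})\prod_v\frac{e_{d_v-x_v}(v,X_v)}{e_{d_v}(v,\emptyset)}.$$
*In particular, for every $uv\in H$,*
$$\mathbb P(uv\in G)=(1+O(1/m))\,\frac{a_{uv}a_{vu}}{1+a_{uv}a_{vu}}.$$

When $\varepsilon$ is small, it is not necessary to solve (1.2) exactly.

**Proposition 3.** *Suppose $\varepsilon$ is at most a small absolute constant. Put $a^{(0)}_{uv}=d_u/\sqrt\mu$, and obtain $a^{(i+1)}$ by substituting $a^{(i)}$ into the right side of (1.2). There is an absolute constant $C$ such that, for all $j\ge0$,*
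$$\mathcal B(d,L)=\Phi\big(\sqrt{a^{(2j)}a^{(2j+1)}}\big)\exp\big(O(m(C\varepsilon)^{2j+2})\big),$$
*where the product and square root are taken entrywise.*

Thus, if $\varepsilon\le m^{-\alpha}$ for a fixed $\alpha>0$, a bounded number of substitutions gives an explicit asymptotic formula.

### 1.3 Comparison and examples

**Comparison with (1.1).** Take $Y=\emptyset$ and assume, as in [11], that $\mathbb P(X\subseteq G)>0$. We have $\varepsilon_v\le D(d_v+l_v)/m$. For any graph $G$ with degrees $d$, concavity of $D$ gives
$$\sum_vd_vD(d_v+l_v)=\sum_u\sum_{v:\,uv\in G}D(d_v+l_v)\le2mD(\gamma).$$
Hence $\bar\varepsilon\le\eta$. Likewise $\varepsilon_v'\le D(d_v+l_v)/(m-k)$, and the same argument applied to $G\setminus X$ gives $\bar\varepsilon'\le\eta$.

So Theorem 2(a) replaces the whole error of (1.1) by $O(\eta)$, for every $k$. For bounded $k$, Theorem 2(b) reduces it to $O(1/m)$. Part (b) does not need $\bar\varepsilon\to0$, so it also applies at small positive density.

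Our one additional assumption is $\varepsilon\le1-\delta$, which [11] does not impose at vertices outside $X$. It is automatic when $D(\Delta+\Delta_L)=o(m-k)$, and it holds in all five examples of [11]. Theorem 1 does not replace the dense and higher-order results of [1, 10].

**Ranges covered.** Theorem 1 is an asymptotic formula in each of the following cases.

1. All $d$ and $L$ with $\Delta(\Delta+\Delta_L)=o(m)$.
2. All bipartite sequences whose two maximum degrees have product $o(m)$, with $L=\emptyset$.
3. Power laws $1\le d_i=O((n/i)^{1/(\beta-1)})$ with any fixed $\beta>2$, with $L=\emptyset$. Here $\varepsilon=O(n^{-(\beta-2)^2/(\beta-1)^2})$.

**A closed form.** If $d_v=\lambda|H_v|$ for all $v$, then $a_{uv}=\sqrt{\lambda/(1-\lambda)}$, and
$$\mathcal B(d,L)=\big(\lambda^\lambda(1-\lambda)^{1-\lambda}\big)^{|H|}\prod_v\binom{|H_v|}{d_v}.\tag{1.3}$$
If $d$, $l$ and $x<d$ are regular on $n$ vertices with $d+l=o(n)$, Theorem 2(a) is therefore a closed formula with error $O((d+l)/n)$. The estimate (1.1) is never asymptotic for such a spanning $X$.

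**Sharpness.**

* The error $O(\bar\varepsilon)$ is attained. Take $j$ vertices of degree $m/j$ on one side and $m$ vertices of degree $1$ on the other, so that $\bar\varepsilon=1/j$. By (1.3) and Stirling's formula, $\mathcal N/\mathcal B\sim\sqrt{2\pi m}\,(1-1/j)^{j/2}$ as $m\to\infty$.
* The condition $\varepsilon\le1-\delta$ cannot be dropped from Theorem 1. For $d\equiv1$ and $H=K_4\sqcup K_{n-4}$ we have $\bar\varepsilon=O(1/n)$. But $K_4$ contributes $3$ to $\mathcal N$ and $16/9$ to $\mathcal B$.

### 1.4 Method

We write $\mathcal N(d,L)$ as a one-dimensional integral of a polynomial. For $d\equiv1$ this is the matching-polynomial integral of Godsil [5] and its bipartite version, used for Latin rectangles by Godsil and McKay [6]; see also Li [12].

We control ratios of such polynomials by a recursion, in the spirit of Heilmann and Lieb [9]. We compare them with an approximate solution by contraction, in the spirit of Liebenau and Wormald [13]. We then pass from the Bethe approximation to the true integrand one pair of vertices at a time. This uses the identity underlying the loop series of Chertkov and Chernyak [2].

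For the permanent of the all-ones matrix, the constant $\sqrt{2\pi m/e}$ appears in Vontobel [18].

## 2. Local estimates and the Bethe equations

Assume (H) throughout. Put
$$T=\sqrt\mu,\qquad w_v=d_v/T,\qquad K=4/\delta,\qquad \varphi(t)=\frac t{1+t}.$$
We call $w_v$ the *weight* of $v$. Let $\kappa_{uv}=\min\{1,w_uw_v\}$ for $u\in H_v$, and $\kappa_{uv}=1$ for $u\in U_v\setminus H_v$.

### 2.1 Consequences of (H)

For $u\in U_v$ we have $d_u\le D_v$, so $w_u\le\varepsilon_vT$. Averaging this over $v\in U_u$ with weights $d_v/\mu$ gives the last of the following relations:
$$\sum_{u\in U_v}w_u=T,\qquad\sum_uw_u\varepsilon_u\le2\bar\varepsilon T,\qquad w_u\le2\bar\varepsilon T.\tag{2.1}$$
In particular $1/\mu\le2\bar\varepsilon$, so $\mu$ is large. Next,
$$\sum_{u\in U_v}\kappa_{uv}w_u\le3\varepsilon_vT.\tag{2.2}$$
Indeed, the $L$-neighbours of $v$ and the $d_v$ heaviest vertices of $U_v$ together contribute at most $\varepsilon_vT$. So does the term $u=v$, if present. Every other $u$ has $d_u\le D_v/d_v$, and hence $\kappa_{uv}\le\varepsilon_v$.

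Suppose $0\le p_u\le1$ and $\sum_{u\in H_v}p_u\le\lambda d_v+5$, where $1\le\lambda\le2$. Then $\sum p_ud_u\le\lambda D_v+5\max_{u\in U_v}d_u$. Therefore
$$\sum_{u\in H_v}p_uw_u\le7\varepsilon_vT,\qquad\sum_{u\in H_v}(1-p_u)w_u\ge(1-\lambda\varepsilon_v-12\bar\varepsilon)T.\tag{2.3}$$
In particular $|H_v|>d_v+5$.

Finally, let $0\le j\le d_v$, let $E\subseteq H_v$ satisfy $j+|E|\le d_v+3$, and let $0\le t\le Kj/T$. We claim that
$$\sum_{u\in H_v\setminus E}\frac{w_u}{1+w_ut}\ge\Big(1+\frac\delta4\Big)\frac TK,\qquad\sum_{u\in H_v\setminus E}\frac{w_u}{(1+w_ut)^2}\ge\frac T{K^2}.\tag{2.4}$$
Put $p_u=1$ on $E$ and $p_u=\varphi(w_ut)$ elsewhere, so that the first sum is $\sum(1-p_u)w_u$. If the first inequality fails, then $\sum p_u\le|E|+(1+\delta/4)j$. By (2.3) the first sum is then at least $(3\delta/4-12\bar\varepsilon)T\ge\delta T/2$, a contradiction. The second inequality follows from the first by Cauchy–Schwarz.

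### 2.2 Symmetric polynomials

Fix $v$ and a positive array $a$, and write $E+u$ for $E\cup\{u\}$. Choose a $j$-subset of $H_v\setminus E$ with probability proportional to the product of its $a_{uv}$. The probability that it contains $u$ is
$$\pi_u(j,E)=\varphi\big(a_{uv}R_v(j,E+u)\big),\qquad\text{and}\qquad\sum_u\pi_u(j,E)=j.\tag{2.5}$$
For $j\ge1$, the identity $je_j(v,E)=\sum_ua_{uv}e_{j-1}(v,E+u)$ gives
$$\frac j{R_v(j,E)}=\sum_{u\in H_v\setminus E}a_{uv}\big(1-\pi_u(j-1,E)\big)=\sum_{u\in H_v\setminus E}\frac{a_{uv}}{1+a_{uv}R_v(j-1,E+u)}.\tag{2.6}$$
Put $R^+=R_v(j,E+u)$ and $R^-=R_v(j-1,E+u)$. Newton's inequalities give $R^-<R^+$, and
$$R_v(j,E)=R^+\,\frac{1+a_{uv}R^-}{1+a_{uv}R^+}\in[R^-,R^+].\tag{2.7}$$

**Lemma 4.** *Suppose that*
$$a_{uv}=w_u(1+O(\varepsilon_u+\bar\varepsilon))\quad\text{and}\quad a_{uv}\asymp w_u.\tag{2.8}$$
*Put $r_v=R_v(d_v,\emptyset)$. For $0\le j\le d_v$ and $j+|E|\le d_v+3$, the following hold.*

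(i) $R_v(j,E)=(j/T)(1+O(\varepsilon_v+\bar\varepsilon))$, *and* $j/(2T)\le R_v(j,E)\le Kj/T$.

(ii) $R_v(j,E)=r_v+O\big((d_v-j+|E|)/T\big)$.

(iii) *If $|E|\le2$, then* $R_v(d_v,E)-R_v(d_v-1,E)=(1+O(\varepsilon_v+\bar\varepsilon))/T$.

*Proof.* (i) The case $j=0$ is trivial. Otherwise, replace the factors $a_{uv}$ by $w_u$ in the first sum of (2.6), at a cost of $O(\bar\varepsilon T)$. By (2.3), $j/R_v(j,E)$ lies between $(1-\varepsilon_v-O(\bar\varepsilon))T$ and $(1+O(\bar\varepsilon))T$.

(ii) Let $\psi(t)=\sum_{u\in H_v}\varphi(a_{uv}t)$. By (2.5) and (2.7),
$$j-1\le\psi(R_v(j,E))\le j+|E|.$$
The map $y\mapsto y/(1+yt)^2$ is $1$-Lipschitz on $[0,\infty)$. So (2.4) gives $\psi'\ge T/K^2-O(\bar\varepsilon T)$ on $[0,Kd_v/T]$. Hence $|R_v(j,E)-r_v|=O((d_v-j+|E|+1)/T)$. The left side vanishes when $d_v-j+|E|=0$, so the $+1$ can be dropped.

(iii) For $d_v=1$ use (i). Otherwise write $d=d_v$ and $t_j=j/R_v(j,E)$. By (2.6), (ii), (2.2), and $R_v(d-1,E+u)\asymp d/T$,
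$$|t_{d-1}-t_d|=O\Big(\frac1T\Big)\sum_u\frac{a_{uv}^2}{1+a_{uv}R_v(d-1,E+u)}=O\Big(\frac1d\Big)\sum_uw_u\kappa_{uv}=O\Big(\frac{\varepsilon_vT}d\Big).$$
The required difference equals $1/t_d+(d-1)(t_{d-1}-t_d)/(t_dt_{d-1})$. Now apply (i). ∎

### 2.3 Existence and uniqueness

**Lemma 5.** *Equation (1.2) has a positive solution, unique apart from rescaling. It can be chosen so that (2.8) holds and $s:=\sum_{u\in U_v}r_u$ is independent of $v$. Moreover $s=T(1+O(\bar\varepsilon))$.*

*Proof. Existence.* Temporarily index arrays by all pairs $(u,v)$ with $u\in U_v$. Put
$$S_v=\sum_{u\in U_v}a_{uv},\qquad B(a)_{vv'}=R_v(d_v,\{v'\}\cap H_v).$$
Let $\mathcal M$ be the compact convex set of arrays satisfying, for all $u$ and $v$,
$$\frac{w_u}2\le a_{uv}\le Kw_u,\qquad\sum_{u\in U_v}|a_{uv}-w_u|\le\frac{\delta T}4,\qquad|S_v-T|\le\frac{\delta T}{16}.$$
Let $a\in\mathcal M$. By (2.6), $d_v/B(a)_{vv'}=\sum_{u\in H_v}(1-p_u)a_{uv}$, where $0\le p_u\le 1$ and $\sum p_u\le d_v$. By (2.2) and (2.3), this quantity lies in $[\delta T/2,S_v]$ and equals $S_v-O(\varepsilon_vT)$. Thus
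$$d_v/S_v\le B(a)_{vv'}\le Kw_v/2,\qquad B(a)_{vv'}=(d_v/S_v)(1+O(\varepsilon_v)).$$

Put $\lambda_{v'}=\sum_{v\in U_{v'}}w_v/S_v$, so that $|1/\lambda_{v'}-1|\le\delta/16$. Define $a'_{vv'}=B(a)_{vv'}/\lambda_{v'}$. Then $w_v/2\le a'_{vv'}\le Kw_v$. Also
$$\sum_va'_{vv'}=T(1+O(\bar\varepsilon)),\qquad\sum_v|a'_{vv'}-w_v|\le\Big(\frac{1+\delta/16}{1-\delta/16}-1+O(\bar\varepsilon)\Big)T\le\frac{\delta T}4.$$
So $a'\in\mathcal M$, and Brouwer's theorem gives a fixed point $a=a'$. There $S_v=T(1+O(\bar\varepsilon))$ and $\lambda_v=1+O(\bar\varepsilon)$, so (2.8) holds.

In the generic case $\lambda_v$ is a constant $\lambda$. In the bipartite case it is constant on each side. Summing (2.5) over a side shows that both values solve $\sum_{uv\in H}\varphi(\lambda a_{uv}a_{vu})=m$, so they are equal.

Since $B$ is homogeneous of degree $-1$, the array $\sqrt\lambda\,a$ solves (1.2). Lemma 4(i) gives $\sum_{u\in U_v}r_u=T(1+O(\bar\varepsilon))$. In the bipartite case, a rescaling by $1+O(\bar\varepsilon)$ makes the two sums equal.

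*Uniqueness.* Call the ordered pairs $(u,v)$ with $uv\in H$ *arcs*. They form one *class* in the generic case, and two classes, according to direction, in the bipartite case. For $u\in H_v\setminus\{v'\}$,
$$-\frac{\partial\log B(a)_{vv'}}{\partial\log a_{uv}}=\pi_u(d_v,\{v'\})-\pi_u(d_v-1,\{v'\})>0,\tag{2.9}$$
and these numbers sum to $1$.

Let $\xi$ be the logarithm of the ratio of two positive solutions. By (2.9), $-\xi_{vv'}$ is an average, with positive coefficients, of the $\xi_{uv}$ with $u\ne v'$. So if $\xi$ attains its maximum over a class at $(v,v')$, it also does so at $(u',u)$ for every non-backtracking walk $u',u,v,v'$. The same holds for the minimum.

The vertices with $\varepsilon_u>1/4$ have total weight at most $8\bar\varepsilon T$. By (2.3), we can therefore choose $u'$ with $\varepsilon_{u'}\le1/4$. Thus the maximum and minimum are attained at arcs $(v_1,v_1')$ and $(v_2,v_2')$ with $\varepsilon_{v_i}\le1/4$.

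By (2.3), $v_1$ and $v_2$ have a common neighbour $u\notin\{v_1',v_2'\}$. Any arc $(u',u)$ with $u'\notin\{v_1,v_2\}$ attains both extremes. Hence $\xi$ is constant on each class. The averaging relation forces $\xi=0$ in the generic case, and opposite constants in the bipartite case. ∎

From now on, $a$, $r$ and $s$ are as in Lemma 5.

## 3. Ratios of coefficients

Let $(z_v)_{v\in V}$ be formal variables. A *state* $\sigma=(n,\Theta,\mathcal F)$ consists of the following.

* An integer vector $n$ with $0\le n\le d$.
* A symmetric matrix $\Theta$ with entries in $[0,1]$, such that $\Theta_{uv}=0$ unless $u\in U_v$.
* A collection $\mathcal F$ of factors, labelled by edges of $H$.

For each edge $uv\in H$, exactly one of the following must hold.

1. Its only factor is the *coupled factor* $1+z_uz_v$, and $\Theta_{uv}=1$.
2. It has one or both of the *half-factors* $1+a_{uv}z_v$ and $1+a_{vu}z_u$, and $\Theta_{uv}=0$.
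3. It has no factor, and $\Theta_{uv}$ is unrestricted.

Let $E_v$ be the set of $u\in H_v$ such that no factor of $uv$ involves $z_v$. We require $n_v+|E_v|\le d_v+1$ for all $v$. Put
$$h_v=d_v-n_v+|E_v|,\qquad|\sigma|=\sum_vh_v.$$
For real $\tau$ define
$$Z(\sigma)=[z^n]\exp\Big(\tau\sum_vz_v-\frac12\sum_{u,v}\Theta_{uv}(z_u-r_u)(z_v-r_v)\Big)\prod_{f\in\mathcal F}f .$$
Let $\sigma-v$ denote $\sigma$ with $n_v$ reduced by $1$, and put $\rho_v(\sigma)=Z(\sigma-v)/Z(\sigma)$. A ratio is read as $0$ if its numerator involves a negative exponent.

**Lemma 6.** *There is $c_1=c_1(\delta)\in(0,\frac1{10})$ such that $Z(\sigma)>0$ for every state $\sigma$ and every $|\tau|\le c_1T$. If $n_v\ge1$, then $\rho=\rho_v(\sigma)$ satisfies the following, where primes denote derivatives in $\tau$.*

(i) $T/K\le n_v/\rho=T+\tau+O((\varepsilon_v+\bar\varepsilon)T)$.

(ii) $(\log\rho)'=O(1/T)$, $\ (\log\rho)''=O(1/\mu)$, *and* $(n_v/\rho)'=1+O(\varepsilon_v)$.

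(iii) *At $\tau=0$,* $\ \log\rho=\log R_v(n_v,E_v)+O((|\sigma|+1)/\mu)$.

*Proof.* Fix $\Theta$. There are then finitely many states.

**Step 1: the recursion.** Suppose $Z>0$ on all states with smaller $\sum_u n_u$. Differentiate the generating function with respect to $z_v$, and take the coefficient of $z^n/z_v$. This gives
$$\frac{n_vZ(\sigma)}{Z(\sigma-v)}=\Gamma:=\tau+\sum_{u\in U_v}A_u,\tag{3.1}$$
where
$$A_u=\begin{cases}r_u-\rho_u(\sigma-v)\,\varphi\big(\rho_u(\sigma_u)\rho_v(\sigma_u-u)\big)&\text{if $uv$ has the factor }1+z_uz_v,\\[2pt] a_{uv}-a_{uv}\,\varphi\big(a_{uv}\rho_v(\sigma_u)\big)&\text{if $uv$ has the factor }1+a_{uv}z_v,\\[2pt] \Theta_{uv}\big(r_u-\rho_u(\sigma-v)\big)&\text{otherwise.}\end{cases}$$
In the first line, $\sigma_u$ is $\sigma-u-v$ with the coupled factor deleted. In the second, it is $\sigma-v$ with that half-factor deleted. Both operations preserve the bounds on $n_u+|E_u|$ and $n_v+|E_v|$.

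To verify the first line, note that the pair $uv$ contributes
$$r_u-z_u+\frac{z_u}{1+z_uz_v}=r_u-\frac{z_u^2z_v}{1+z_uz_v}$$
to the logarithmic derivative. So $A_u=r_u-Z(\sigma_u-u-v)/Z(\sigma-v)$. Now use $Z(\sigma-u-v)=Z(\sigma_u)+Z(\sigma_u-u-v)$. The second line follows in the same way from $Z(\sigma-v)=Z(\sigma_u)+a_{uv}Z(\sigma_u-v)$.

Every ratio in $\Gamma$ belongs to a state $\sigma'$ with smaller $\sum_u n_u$ and with $|\sigma'|\le|\sigma|+5$.

**Step 2: bounds.** Regard $\Gamma$ as a function of the ratios occurring in it. Suppose each ratio $\rho_u(\sigma')$ is given a value in $[0,Kn_u(\sigma')/T]$. The subtracted terms in the first two lines are then $O(w_u\kappa_{uv})$. The terms of the third kind have total size $O(\varepsilon_vT)$, by (2.2) and (2.3). Hence
$$\Gamma=T+\tau+O((\varepsilon_v+\bar\varepsilon)T).\tag{3.2}$$

Choose $C_0$ large in terms of $K$ and the constants in (2.8), Lemma 4 and (3.2). Next choose $c_1$ small, and require $\bar\varepsilon\le c_1$. Put $\eta_u=C_0(\varepsilon_u+c_1)$. Call an assignment of values to the ratios *tame* if
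$$0\le\rho_u(\sigma')\le\min\{Kn_u(\sigma')/T,\ w_u(1+\eta_u)\}.$$

Consider a tame assignment, and put $t=Kn_v/T$. For $u\in H_v\setminus E_v$, the term $A_u$ has the form $\alpha_0-\alpha_1\varphi(\alpha_2\beta)$. Here $\beta\le t$ is a ratio at $v$, and
$$\alpha_0\ge w_u(1-\eta_u),\qquad\alpha_1,\alpha_2\le w_u(1+\eta_u).$$
Put $p=\varphi(\alpha_2\beta)$, so that $p\le\varphi(w_ut)+\eta_u$. Put $A_u^*=|\partial A_u/\partial\log\beta|=\alpha_1p(1-p)$. Then
$$A_u\ge\frac{w_u}{1+w_ut}-3\eta_uw_u,\qquad A_u-A_u^*=\alpha_0-\alpha_1\big(1-(1-p)^2\big)\ge\frac{w_u}{(1+w_ut)^2}-4\eta_uw_u.$$
Terms of the third kind are at least $-2\eta_uw_u$. Also $\sum_{u\in U_v}\eta_uw_u\le3C_0c_1T$. So for small $c_1$, (2.4) gives
$$\Gamma\ge\frac TK,\qquad\Gamma-\sum_uA_u^*\ge\frac T{2K^2}.\tag{3.3}$$

We now show by induction on $\sum n_u$ that $Z(\sigma)>0$ and that the true ratios are tame. The case $n=0$ is clear. In the inductive step, (3.1) and (3.3) give $Z(\sigma)>0$ and $\rho_v(\sigma)\le Kn_v/T$. By (3.2) and the choice of $C_0$,
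$$\rho_v(\sigma)=\frac{n_v}T\Big(1+\frac{T-\Gamma}\Gamma\Big)\le w_v(1+\eta_v).$$
This completes the induction and proves (i).

**Step 3: contraction.** Let $y$ be the vector of logarithms of the nonzero ratios. Write (3.1) as $y=\Psi(\tau,y)$, where $\Psi_{\sigma,v}=\log n_v-\log\Gamma$.

By (3.2) and (3.3), $\sum_uA_u^*/\Gamma\le1-2\nu$ for a constant $\nu=\nu(\delta)>0$. The derivatives of $A_u$ with respect to its other logarithmic variables are $O(w_u\kappa_{uv})$, or $O(w_u)$ if $u\in E_v$. Those variables are all ratios at $u$.

Put $g_u=1+C_1\varepsilon_u$. By (2.1)–(2.3), at every tame assignment,
$$\sum_{\sigma',u}\Big|\frac{\partial\Psi_{\sigma,v}}{\partial y_{\sigma',u}}\Big|\,g_u\le(1-2\nu)g_v+O(\varepsilon_v+C_1\bar\varepsilon)\le(1-\nu)g_v.\tag{3.4}$$
The last inequality holds if we first choose $C_1$ large and then $c$ small. So $\partial_y\Psi$ has norm at most $1-\nu$ with respect to $\max|y_{\sigma,v}|/g_v$. This norm is within a constant factor of the maximum norm.

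Differentiate $y=\Psi(\tau,y)$. Since $\partial_\tau\Psi=O(1/T)$, we get $y'=O(1/T)$. The first and second derivatives of $A_u$ in its at most three logarithmic variables are $O(w_u)$. A second differentiation therefore gives $y''=(\partial_y\Psi)y''+O(1/\mu)$, so $y''=O(1/\mu)$.

Finally, the derivatives of $\Gamma$ with respect to $y$ have total size $O(\varepsilon_vT)$. Thus $(n_v/\rho)'=1+O(\varepsilon_v)$. This proves (ii).

**Step 4: an approximate solution.** Let $\tau=0$. Assign to each ratio $\rho_u(\sigma')$ the value $R_u(n_u(\sigma'),E_u(\sigma'))$. By Lemma 4(i) this assignment is tame. Let $y^0$ be its vector of logarithms, and let $A_u^0$ be the resulting terms. We claim that
$$\sum_uA_u^0=\frac{n_v}{R_v(n_v,E_v)}+O\Big(\frac{|\sigma|+1}T\Big).\tag{3.5}$$

By Lemma 4(ii), the terms of the third kind contribute $O((|\sigma|+1)/T)$ in total. For $u\in H_v\setminus E_v$, abbreviate
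$$a=a_{uv},\qquad b=a_{vu},\qquad\beta=R_v(n_v-1,E_v+u).$$
By (2.6), we must compare $A_u^0$ with $a/(1+a\beta)$. For a half-factor they are equal. For a coupled factor, $A_u^0=r_u-\alpha_1\varphi(\alpha_2\beta)$, where $\alpha_1=R_u(n_u,E_u)$ and $\alpha_2=R_u(n_u-1,E_u+v)$. Here $\alpha_2=0$ if $n_u\le1$. There are two cases.

*Case $h_u\ge1$.* By (1.2) and Lemma 4(ii), each of $r_u,\alpha_1,\alpha_2$ equals $a+O(h_u/T)$. Also $a|\varphi(\alpha_2\beta)-\varphi(a\beta)|\le|\alpha_2-a|$. So the discrepancy is $O(h_u/T)$.

*Case $h_u=0$.* By (1.2) and (2.7), $\alpha_1=r_u=a(1+\alpha_2b)/(1+ab)$. Hence, by Lemma 4(ii),
$$A_u^0-\frac a{1+a\beta}=\frac{a(a-\alpha_2)(\beta-b)}{(1+ab)(1+\alpha_2\beta)(1+a\beta)}=O\Big(\frac{w_u(h_v+1)}\mu\Big).$$

Summing over $u$ proves (3.5). Thus $y^0_{\sigma,v}=\Psi_{\sigma,v}(0,y^0)+O((|\sigma|+1)/\mu)$. Put
$$M=\max_{\sigma,v}\frac{|y_{\sigma,v}-y^0_{\sigma,v}|}{g_v(|\sigma|+5/\nu)}.$$
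The segment from $y$ to $y^0$ consists of tame assignments. Also $|\sigma|+5+5/\nu\le(1+\nu)(|\sigma|+5/\nu)$. So (3.4) gives $M\le(1-\nu^2)M+O(1/\mu)$. Hence $M=O(1/\mu)$, which is (iii). ∎

## 4. Interpolation from the Bethe approximation

Let $J_{uv}=1$ if $u\in U_v$, and $J_{uv}=0$ otherwise. Put $q=2m/\mu$, so $q=1$ in the generic case and $q=2$ in the bipartite case. Define
$$P(t)=[z^d]\exp\Big(t\sum_vz_v-\frac12\sum_{u,v}J_{uv}z_uz_v\Big)\prod_{uv\in H}(1+z_uz_v).$$
Let $\sigma_*$ be the state with $n=d$, $\Theta=J$ and all edges coupled. Since $\sum_uJ_{uv}r_u=s$ and $\sum_vr_v=qs$,
$$Z(\sigma_*)=e^{-qs^2/2}P(s+\tau).\tag{4.1}$$

**Lemma 7.** *We have $e^{-qs^2/2}P(s)=\mathcal B(d,L)\,e^{\chi+O(\bar\varepsilon)}$, where $\chi=\frac14$ in the generic case and $\chi=-\frac12$ in the bipartite case.*

*Proof.* Take $\tau=0$. Start with $n=d$, $\Theta=0$, and the factor
$$\frac{(1+a_{vu}z_u)(1+a_{uv}z_v)}{1+a_{uv}a_{vu}}$$
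on each edge $uv\in H$. The coefficient of $z^d$ is then $\mathcal B(d,L)$.

Process the unordered pairs $\{u,v\}$ with $J_{uv}=1$ one at a time, including $u=v$ in the generic case. For each pair, raise $\theta=\Theta_{uv}$ from $0$ to $1$. If $uv\in H$, put $a=a_{uv}$ and $b=a_{vu}$, and at the same time give the edge the factor
$$f_\theta=\frac{(1+bz_u)(1+az_v)+\theta(z_u-a)(z_v-b)}{1+ab}.$$
Then $f_0$ is the initial factor and $f_1=1+z_uz_v$. In particular, $f_\theta$ has nonnegative coefficients. At the end of the process the coefficient of $z^d$ is $Z(\sigma_*)$. We compute the change in its logarithm.

While $\{u,v\}$ is being processed, let $\sigma$ be the current state, with $f_\theta$ (if present) and all constant factors omitted. Then $|\sigma|\le2$. Let $F$ be the generating function of $\sigma$, and put $\langle Q\rangle=[z^d]QF/[z^d]F$.

Define a second linear functional on polynomials in $z_u,z_v$ by
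$$\langle z_u^i\rangle_0=\frac{e_{d_u-i}(u,E_u)}{e_{d_u}(u,E_u)},\qquad\langle z_u^iz_v^j\rangle_0=\langle z_u^i\rangle_0\langle z_v^j\rangle_0\quad(u\ne v).$$
By Lemma 6(iii), the two functionals agree up to a factor $1+O(1/\mu)$ on monomials of degree at most $4$. Let $\|Q\|=\sum|Q_{ij}|w_u^iw_v^j$, which is a submultiplicative norm. For $Q$ of degree at most $4$,
$$\langle Q\rangle=\langle Q\rangle_0+O(\|Q\|/\mu).\tag{4.2}$$
By Lemma 4(i) and (iii),
$$V_u:=\langle z_u^2\rangle_0-\langle z_u\rangle_0^2=-\frac{d_u}\mu\big(1+O(\varepsilon_u+\bar\varepsilon)\big).\tag{4.3}$$

*Diagonal pairs.* Here $\langle z_u\rangle_0=r_u$. The logarithmic derivative in $\theta$ is
$$-\tfrac12\langle(z_u-r_u)^2\rangle=\frac{d_u}{2\mu}\big(1+O(\varepsilon_u+\bar\varepsilon)\big).$$
These pairs occur only in the generic case, and contribute $\frac12+O(\bar\varepsilon)$ in total.

*Pairs in $L$.* The logarithmic derivative is $-\langle(z_u-r_u)(z_v-r_v)\rangle=O(d_ud_v/\mu^2)$. These pairs contribute $O(\bar\varepsilon)$ in total.

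*Pairs in $H$.* The logarithmic derivative is $\langle Q\rangle/\langle f_\theta\rangle$, where
$$Q=\frac{(z_u-a)(z_v-b)}{1+ab}-(z_u-r_u)(z_v-r_v)f_\theta.$$
Now $E_u=\{v\}$ and $E_v=\{u\}$. Equation (1.2) gives $\langle z_u\rangle_0=a$ and $\langle z_v\rangle_0=b$. Equation (2.7) gives $\langle(z_u-r_u)(1+bz_u)\rangle_0=0$. Therefore
$$\langle f_\theta\rangle=(1+ab)(1+O(1/\mu)),\qquad\langle Q\rangle_0=-\frac{\theta V_uV_v}{1+ab}.$$

We also have $\|Q\|=O((ab)^2)$. This is immediate if $ab\ge1$. If $ab<1$, then $r_u=a(1+O(ab))$ and $r_v=b(1+O(ab))$ by (2.7), and $\|f_\theta-1\|=O(ab)$. So the two terms of $Q$ cancel to the required order.

Since $\varphi(ab)\asymp\kappa_{uv}$, equations (4.2) and (4.3) give
$$\frac{\langle Q\rangle}{\langle f_\theta\rangle}=\frac{d_ud_v}{\mu^2}\big(-\theta+O(\varepsilon_u+\varepsilon_v+\bar\varepsilon+\kappa_{uv})\big).$$
By (2.1) and (2.2), the errors sum to $O(\bar\varepsilon)$. Also $\sum_{uv\in H}d_ud_v/\mu^2=q/2+O(\bar\varepsilon)$. After integration over $\theta$, these pairs contribute $-q/4+O(\bar\varepsilon)$.

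Up to $O(\bar\varepsilon)$, the total is $\frac12-\frac14$ in the generic case and $-\frac12$ in the bipartite case. ∎

## 5. Proofs of Theorems 1 and 2

Let $X\subseteq H$ have $k\le c\sqrt m$ edges, with $x\le d$. We allow $X=\emptyset$. Put $n=d-x$, and define $P_X$ in the same way as $P$, with $n$ and $H\setminus X$ in place of $d$ and $H$. Let $\sigma_X$ be the corresponding state with $\Theta=J$. As in (4.1), $Z(\sigma_X)=e^{-qs^2/2}P_X(s+\tau)$.

### 5.1 An exact integral

Put $\omega(t)=\sqrt{2/\pi}$ in the generic case and $\omega(t)=2t$ in the bipartite case. Then
$$\mathcal N(d-x,L\cup X)=\int_0^\infty\omega(t)e^{-qt^2/2}P_X(t)\,dt.\tag{5.1}$$
To see this, write $P_X(t)=[z^n]e^{tS}F_X$, where $S=\sum z_v$ and
$$F_X=e^{-\frac12\sum J_{uv}z_uz_v}\prod_{uv\in H\setminus X}(1+z_uz_v).$$
In the generic case only the even terms of $e^{tS}$ contribute, and they integrate to $e^{S^2/2}$. In the bipartite case, let $S_1$ and $S_2$ be the sums of the variables on the two sides. Only the terms $t^{2j}(S_1S_2)^j/j!^2$ contribute, and they integrate to $e^{S_1S_2}$. In both cases the exponential in $F_X$ cancels, which proves (5.1).

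### 5.2 The tails

Put $t_+=\max\{t,T/2\}$ and $n!=\prod n_v!$. Let $\widehat F_X$ be $F_X$ with its coefficients replaced by their absolute values. Expanding $e^{tS}$ and using $[n_v]_j\le d_v^j$ gives
$$n!\,|P_X(t)|\le t_+^{2m-2k}\,\widehat F_X(2w).$$
The series $(1+y)e^{-y}$, with its coefficients replaced by their absolute values, is at most $1+y^2e^y\le\exp(3y\min\{1,y\})$ for $y\ge0$. By (2.1)–(2.3),
$$\log\widehat F_X(2w)=O\Big(\sum_v\sum_{u\in U_v}\kappa_{uv}w_uw_v+\sum_{uv\in X}w_uw_v\Big)=O(\bar\varepsilon\mu).$$
On the other hand, reduce $n$ to $0$ one unit at a time and apply Lemma 6(i). This gives $n!\,P_X(s)=T^{2m-2k}e^{O(\bar\varepsilon\mu)}$. Writing $y=t/T$, we obtain
$$\frac{e^{-qt^2/2}|P_X(t)|}{e^{-qs^2/2}P_X(s)}\le\exp\Big(q\mu\Big(\log\max\{y,\tfrac12\}-\frac{y^2-1}2\Big)+O(\bar\varepsilon\mu+k)\Big).$$

If $|t-s|\ge c_1T$, then $|y-1|\ge c_1/2$. The expression multiplying $q\mu$ is then at most $-c_2(1+y^2)$, for some $c_2=c_2(\delta)>0$. For small $c$, the range $|t-s|\ge c_1T$ therefore contributes to (5.1) at most $O(e^{-c_2\mu/2})$ times the value of the integrand at $s$.

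### 5.3 Proof of Theorems 1 and 2(a)

Existence and uniqueness of $a$ were proved in Lemma 5.

For $\tau\in I=[-c_1T,c_1T]$, let $e^{\Lambda(\tau)}$ be the integrand of (5.1) at $t=s+\tau$, with $X=\emptyset$. We have $(\log P)'(s+\tau)=\sum_v\rho_v(\sigma_*)$. Lemma 6(iii) and $\sum r_v=qs$ give the first of the following estimates. Lemma 6(i) and (ii) give the other two, uniformly on $I$:
$$\Lambda'(0)=O(1/T),\qquad\Lambda''(\tau)=-q-\frac q{(1+\tau/T)^2}+O(\bar\varepsilon),\qquad\Lambda'''(\tau)=O(1/T).\tag{5.2}$$
In particular $\Lambda''\le-1$, so $e^{\Lambda(\tau)-\Lambda(0)}=O(e^{-\tau^2/4})$.

Since $1/\mu\le2\bar\varepsilon$, we can write $\Lambda(\tau)-\Lambda(0)=-q\tau^2+\zeta$, where
$$\zeta=\Lambda'(0)\tau+\frac{q\tau^3}{3T}+O\big(\bar\varepsilon(\tau^2+\tau^4)\big).$$
Use $|e^\zeta-1-\zeta|\le\zeta^2\max\{1,e^\zeta\}$ and $\zeta^2=O(\bar\varepsilon(1+\tau^8))$. The odd terms integrate to zero, so
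$$\int_Ie^{\Lambda(\tau)}\,d\tau=e^{\Lambda(0)}\sqrt{\pi/q}\,(1+O(\bar\varepsilon)).\tag{5.3}$$
Together with the tail bound and Lemma 7, this gives
$$\mathcal N(d,L)=\omega(s)\sqrt{\pi/q}\;e^\chi\,\mathcal B(d,L)\,(1+O(\bar\varepsilon)).$$
In the generic case the prefactor is $\sqrt2\,e^{1/4}$. In the bipartite case it is $s\sqrt{2\pi/e}=\sqrt{2\pi m/e}\,(1+O(\bar\varepsilon))$. This proves Theorem 1.

The probability in Theorem 2(a) equals $\mathcal N(d-x,L\cup X\cup Y)/\mathcal N(d,L)$. Apply Theorem 1 to the numerator and the denominator. ∎

### 5.4 Proof of Theorem 2(b)

Let $k\ge1$. Pass from $\sigma_*$ to $\sigma_X$ by first reducing $d$ to $d-x$ in $2k$ steps, and then deleting the $k$ factors of $X$. Every intermediate triple is a state, and satisfies $h_v\le2x_v$.

Each reduction multiplies $Z$ by a ratio $\rho$. Deleting the factor of $uv$, and so reaching a state $\sigma$, multiplies $Z$ by $1/(1+\rho_u(\sigma)\rho_v(\sigma-u))$. Hence, by Lemma 6(ii), the function $\Xi(\tau)=\log\big(P_X(s+\tau)/P(s+\tau)\big)$ satisfies
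$$\Xi'=O(k/T),\qquad\Xi''=O(k/\mu)\qquad\text{on }I.$$

Let $\tau$ be random, with density proportional to $e^\Lambda$ on $I$. By (5.3), this density is $O(e^{-\tau^2/4})$. By (5.2), $\Lambda(\tau)-\Lambda(-\tau)=O((|\tau|+|\tau|^3)/T)$, so $\mathbb E\tau=O(1/T)$. Since $k\le T$,
$$\mathbb E\,e^{\Xi(\tau)-\Xi(0)}=1+\Xi'(0)\,\mathbb E\tau+O(k^2/\mu)\,\mathbb E\big(\tau^2e^{O(|\tau|)}\big)=1+O(k^2/\mu).$$
By (5.1) and the tail bound, $\mathbb P(X\subseteq G)=e^{\Xi(0)}(1+O(k^2/\mu))$.

It remains to evaluate $e^{\Xi(0)}$. Replace each of the $O(k)$ ratios by its approximation from Lemma 6(iii). The total relative error is $O(k^2/\mu)$. The reductions then give
$$\prod_v\frac{e_{d_v-x_v}(v,\emptyset)}{e_{d_v}(v,\emptyset)}.$$
The deletion of $uv$ gives $1/(1+\alpha\beta)$, where $\alpha=R_u(n_u,E_u)$ and $\beta=R_v(n_v,E_v)$ are evaluated after the deletion. With $a=a_{uv}$ and $b=a_{vu}$,
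$$\frac1{1+\alpha\beta}=\frac{1+ab}{(1+b\alpha)(1+a\beta)}\Big(1-\frac{(\alpha-a)(\beta-b)}{(1+ab)(1+\alpha\beta)}\Big).$$
By Lemma 4(ii), the last factor is $1+O(x_ux_v/\mu)$. Also $\sum_{uv\in X}x_ux_v\le2k^2$. Finally,
$$\frac1{1+b\alpha}=\frac{e_{n_u}(u,E_u)}{e_{n_u}(u,E_u\setminus\{v\})},$$
and likewise at $v$. These factors telescope to the stated formula.

The single-edge formula follows because (1.2) gives $e_{d_u-1}(u,\{v\})/e_{d_u}(u,\emptyset)=a/(1+ab)$. ∎

## 6. Proof of Proposition 3

Take $\delta=\frac12$, and let $\xi^{(i)}=\log(a^{(i)}/a)$. By (2.8), $\|\xi^{(0)}\|_\infty=O(\varepsilon)$. By (2.9),
$$\xi^{(i+1)}=-W_i\xi^{(i)},$$
where the stochastic matrix $W_i$ is the average of (2.9) along the segment from $\log a$ to $\log a^{(i)}$. Hence $\|\xi^{(i)}\|_\infty=O(\varepsilon)$ for all $i$.

The proof of Lemma 4 applies to every array on these segments, with $\varepsilon$ in place of $\varepsilon_v$ and $\bar\varepsilon$. By (2.5) and Lemma 4(iii), the quantity (2.9) equals $(d_u/\mu)(1+O(\varepsilon+\kappa_{uv}))$.

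By (2.2), every row of $W_{i+1}W_i$ is therefore within $O(\varepsilon)$, in $\ell_1$, of the vector with entries $d_{u'}d_u/\mu^2$ on the arcs $(u',u)$ of that row's class. So two iterations multiply the oscillation of $\xi^{(i)}$ on each class by $O(\varepsilon)$. The oscillation of $\xi^{(2j)}$ is thus at most $(C\varepsilon)^{j+1}$.

Constants on the classes cancel in $\frac12(\xi^{(2j)}+\xi^{(2j+1)})$, apart from a rescaling in the bipartite case. After that rescaling, this vector has maximum norm $O((C\varepsilon)^{j+1})$.

Regard $\log\Phi$ as a function of $\log a$. By (1.2) and (2.5), its gradient vanishes at the solution.

The Hessian of $\log e_{d_v}(v,\emptyset)$ is the covariance matrix of the inclusion indicators in (2.5). It has zero row sums and trace at most $d_v$. Its off-diagonal entries are nonpositive, by Newton's inequalities. So its entries have total absolute value at most $2d_v$. The denominator of $\Phi$ contributes $O(\sum_{uv\in H}w_uw_v)=O(m)$ to the corresponding total for $\log\Phi$. Taylor's theorem now gives the result. ∎
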